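# Prime Factorization of Modular Products of Graphs and of Hadamard Matrices via a Cartesian Skeleton

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connected graphs can be factored in polynomial time with respect to the Cartesian and the strong product, and nonbipartite ones also with respect to the direct product. To our knowledge, no such algorithm is known for the modular product, the associative product that treats edges and non-edges multiplicatively. We give a deterministic polynomial-time algorithm that computes a prime factorization of an arbitrary graph with respect to the modular product. Its main tool is a Cartesian skeleton for finitely supported functions on abelian groups. The skeleton also yields two uniqueness theorems. The first covers, among others, all graphs of odd order in which no two closed neighborhoods are complementary. The second states that every complex matrix without zero entries, in particular every real or complex Hadamard matrix, has a unique Kronecker prime factorization up to equivalence. For ±1-matrices it can be computed in polynomial time.

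## 1. Introduction

Two basic questions about a graph product are whether prime factors can be found efficiently and whether they are unique. For the four standard products the answers are classical [10]. Polynomial-time algorithms exist for connected graphs under the Cartesian product [5, 15] and the strong product [7], and for connected nonbipartite graphs under the direct product [13]. Without connectedness these problems are at least as hard as graph isomorphism, see [4, 10]. Recognizing lexicographic products is equivalent to graph isomorphism [6].

The classification of associative products by Imrich and Izbicki [12, 14] contains a further commutative product with a unit, the *modular product*. Its complement is the Xor product studied in [1]. Recent work concerns its distances and domination numbers [3, 16]. Its prime factors are not unique in general, and we are not aware of any polynomial-time algorithm for finding them, or even for recognizing prime graphs.

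We solve this problem for all graphs (Theorem 4.3). The starting point is the method by which Hellmuth and Marc [11] factor strong products of digraphs, building on Feigenbaum and Schäffer [7] and Hammack and Imrich [9]. One identifies indistinguishable vertices and deletes edges that are dispensable in terms of neighborhood intersections. The remaining *Cartesian skeleton* is factored with respect to the Cartesian product, and its factors are regrouped.

This cannot be done in the given graph, since neighborhoods in a modular product are not products of neighborhoods. We therefore represent a graph by two functions on a vector space over $\mathbb F_2$ and construct the skeletons of these functions. The skeletons determine a factorization only modulo a subgroup of periods, and there can be superpolynomially many lifts. We show that a lift can nevertheless be found by solving a linear system and applying Fitting's lemma.

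We then turn to uniqueness. Theorem 5.1 gives a sufficient condition for graphs. Theorem 5.2 proves unique Kronecker factorization for all matrices without zero entries. The closest results we know are Tadej's classification of Kronecker products of Fourier matrices [22] and Wang's recent unique factorization theorem for the fibre product of bipartite graphs over $K_2$ [24]. The latter concerns 0/1-matrices and rests on McKenzie's refinement theorem [18].

Several ingredients are borrowed. Representing graphs in binary symplectic spaces is standard in the theory of two-graphs [20]. Our function $R$ is, up to normalization, the fourth power of Gowers' $U^2$-norm of a multiplicative derivative [8]. Avgustinovich and Fon-Der-Flaass [2] reduce products of finite metric spaces to Cartesian products of graphs. Treating a central part by linear algebra is familiar from the decomposition of groups [17, 25].

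## 2. Preliminaries

### 2.1. Basic Notation

Graphs are finite, simple and nonempty. We write $N[x]$ for the closed neighborhood of $x$, $\overline{K_n}$ for the edgeless graph and $+$ for disjoint union.

Let $W$ be an abelian group. For an endomorphism $Q$ of $W$ put $Q'=1-Q$. A *projection* is an idempotent endomorphism. Projections $P,Q$ are *orthogonal* if $PQ=QP=0$.

**Definition 2.1.** A *weight* on $W$ is a finitely supported function $f:W\to\mathbb Z$ with $f(0)\ne0$. A projection $P$ *splits* $f$ if
$$f(0)f(x)=f(Px)f(P'x)\qquad\text{for all }x\in W.\tag{1}$$

**Lemma 2.2.** *Let $f$ be a weight with support $U$.*

1. *A projection $P$ splits $f$ if and only if (1) holds for all $x\in U$ and $PU+P'U\subseteq U$. In this case $PU=U\cap PW$ and $U=PU+P'U$.*
2. *If commuting projections $P,Q$ split $f$, then so do $P'$ and $PQ$.*

*Proof.* Identity (1) holds for some $x\notin U$ exactly when $Px$ and $P'x$ are not both in $U$. This gives the first claim. For the second, the case of $P'$ is clear. With $g=f/f(0)$ we have $g(x)=g(PQx)g(PQ'x)g(P'x)$ and $g((PQ)'x)=g(PQ'x)g(P'x)$. ∎

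We write $(g\otimes h)(x,y)=g(x)h(y)$. For integer-valued functions, the gcd of the values of $g\otimes h$ is the product of the gcds for $g$ and $h$. We refer to this as *Gauss' lemma*.

### 2.2. The Cartesian and Modular Product

Both products of $G$ and $H$ have vertex set $V(G)\times V(H)$. In the *Cartesian product* $G\Box H$, two vertices are adjacent if they are equal in one coordinate and adjacent in the other.

Define $m_G(x,y)\in\mathbb F_2$ to be $0$ if $y\in N[x]$ and $1$ otherwise. Graphs correspond in this way to symmetric matrices over $\mathbb F_2$ with zero diagonal. The *modular product* $G\diamond H$ is given by
$$m_{G\diamond H}\big((x_1,x_2),(y_1,y_2)\big)=m_G(x_1,y_1)+m_H(x_2,y_2).$$
Thus its edges are those of the strong product, together with the pairs that are distinct and non-adjacent in both coordinates.

Both products are associative and commutative with unit $K_1$. A graph is *nontrivial* if it is not $K_1$. It is *prime* if it is nontrivial and not a product of two nontrivial graphs. We abbreviate *prime factor decomposition* by PFD.

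**Theorem 2.3** ([19, 23], [10, Chapter 6], [15]). *A PFD $S=S_1\Box\cdots\Box S_k$ of a connected graph $S$, with the coordinates of its vertices, can be computed in linear time. For every factorization $S=A\Box B$ there is a set $J\subseteq\{1,\dots,k\}$ with the following property. Two vertices have the same $A$-coordinate exactly when their coordinates in $J$ agree, and the same $B$-coordinate exactly when their coordinates outside $J$ agree.*

### 2.3. Twins, Antitwins and Models

Vertices $x,y$ are *twins* if $N[x]=N[y]$, where $x=y$ is allowed. They are *antitwins* if $N[x]=V(G)\setminus N[y]$. A graph is *balanced* if every vertex has as many twins as antitwins.

Call a pair $(a,b)$ *admissible* if $a,b$ are integers with $a\ge|b|$ and $a\equiv b\pmod 2$. Let $W$ be a finite $\mathbb F_2$-space with an alternating form $\langle\cdot,\cdot\rangle$. Let $w\neq0$ and $\sigma$ be functions on $W$ such that all pairs $(w(u),\sigma(u))$ are admissible. The graph $\Gamma(W,w,\sigma)$ has $(w(u)+(-1)^e\sigma(u))/2$ vertices of *type* $(u,e)\in W\times\mathbb F_2$. Between vertices of types $(u_1,e_1)$ and $(u_2,e_2)$ we set $m=\langle u_1,u_2\rangle+e_1+e_2$. Adding types shows that, for an orthogonal direct sum $W_1\perp W_2$,
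$$\Gamma(W_1,w_1,\sigma_1)\diamond\Gamma(W_2,w_2,\sigma_2)\cong\Gamma(W_1\perp W_2,\ w_1\otimes w_2,\ \sigma_1\otimes\sigma_2).\tag{2}$$

Every graph $G=(V,E)$ has this form. Fix a root $o\in V$ and define $e(x)\in\mathbb F_2$ and $r(x)\in\mathbb F_2^V$ by
$$e(x)=m(x,o),\qquad r(x)(y)=m(x,y)+m(x,o)+m(o,y).$$
Let $W$ be the span of the vectors $r(x)$. The matrix $(r(x)(y))$ is symmetric with zero diagonal, so $\langle r(x),r(y)\rangle=r(x)(y)$ defines an alternating form on $W$. Put
$$w(u)=|r^{-1}(u)|,\qquad \sigma(u)=\sum_{x\in r^{-1}(u)}(-1)^{e(x)}.$$
Then $G\cong\Gamma(W,w,\sigma)$, and we call $(W,w,\sigma)$ the *model* of $G$ at $o$. Note that $r(o)=0$ and that the support of $w$ spans $W$.

We have $r(x)=r(y)$ exactly when $x,y$ are twins or antitwins, and these two cases correspond to $e(x)=e(y)$ and $e(x)\neq e(y)$. Hence $G$ is balanced if and only if $\sigma=0$. In that case $w$ is even, and (2) gives
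$$G\cong\Gamma(W,w/2,w/2)\diamond\overline{K_2}.\tag{3}$$
If $G$ is not balanced, we always choose $o$ such that $\sigma(0)\ne0$. Then $w$ and $\sigma$ are both weights.

For a positive divisor $c$ of $w(0)$ and a divisor $d$ of $\sigma(0)$ of either sign, define functions on $W$ by
$$w_1=\frac{c\,w}{w(0)},\qquad \sigma_1=\frac{d\,\sigma}{\sigma(0)},\qquad w_2=\frac wc,\qquad \sigma_2=\frac\sigma d.\tag{4}$$

**Definition 2.4.** A triple $(P,c,d)$ is a *certificate* if

- $P$ is a self-adjoint projection of $W$ that splits $w$ and $\sigma$,
- $(w_1(u),\sigma_1(u))$ is admissible for all $u\in PW$, and
- $(w_2(u),\sigma_2(u))$ is admissible for all $u\in P'W$.

**Lemma 2.5.** *Let $G$ be a graph that is not balanced. Every certificate gives a factorization*
$$G\cong\Gamma(PW,w_1,\sigma_1)\diamond\Gamma(P'W,w_2,\sigma_2),$$
*and both factors are nontrivial if $P\ne0,1$. Every factorization $G\cong A\diamond B$ arises in this way, up to isomorphism of the factors.*

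*Proof.* For a certificate we have $W=PW\perp P'W$, $w=w_1\otimes w_2$ and $\sigma=\sigma_1\otimes\sigma_2$, so (2) applies. The support of $w$ meets $PW$ in a spanning set of $PW$ that contains $0$. Hence the first factor is nontrivial if $P\neq0$, and similarly the second if $P\neq1$.

Conversely, let $G=A\diamond B$ and $o=(o_A,o_B)$, and take the models of $A$ and $B$ at $o_A$ and $o_B$. Then
$$r(a,b)(y_1,y_2)=r_A(a)(y_1)+r_B(b)(y_2),\qquad e(a,b)=e_A(a)+e_B(b).$$
The functions in $W_A$ vanish at $o_A$, and those in $W_B$ vanish at $o_B$. Therefore $W=W_A\perp W_B$, $w=w_A\otimes w_B$ and $\sigma=\sigma_A\otimes\sigma_B$. Let $P$ be the projection onto $W_A$, and take $c=w_A(0)$ and $d=\sigma_A(0)$. ∎

## 3. Dispensability and the Cartesian Skeleton

In this section $f$ is a weight with support $U$ on an arbitrary abelian group $W$. The translates $x+U$ play the role of closed neighborhoods. If $P$ splits $f$, each of them is a product of two translates, just as for neighborhoods in a strong product. We measure their intersections in a way that also takes the signs of $f$ into account.

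Let $\mathcal Q=\{q\in W^4: q_1+q_2=q_3+q_4\}$ and $F(q)=f(q_1)f(q_2)f(q_3)f(q_4)$. For $v\in W$, let $q+v$ denote the quadruple obtained by adding $v$ to every entry. Define
$$R(v)=\sum_{q\in\mathcal Q}F(q)F(q+v),\qquad Z=Z_f=\{z\in W: F(q+z)=F(q)\text{ for all }q\in\mathcal Q\}.$$

**Lemma 3.1.**

1. *$Z$ is a subgroup contained in $U$, and $|f|$ and $R$ are constant on its cosets. If $f\ge0$, then $Z$ is the group of periods of $f$.*
2. *We have $0\le R(v)=R(-v)\le R(0)$. Moreover, $R(v)>0$ for $v\in U-U$, and $R(v)=R(0)$ exactly when $v\in Z$.*

*Proof.* Clearly $Z$ is a subgroup and $R$ is $Z$-periodic. Taking $q=(x,x,x,x)$ shows that $|f|$ is $Z$-periodic. This implies $Z\subseteq U$ and the statement for $f\ge0$.

The symmetry of $R$ follows by substituting $q-v$ for $q$. Next,
$$2R(0)-2R(v)=\sum_{q}\big(F(q)-F(q+v)\big)^2,$$
which gives the upper bound and the case of equality. Finally, with $g(x)=f(x)f(x+v)$ we have
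$$R(v)=\sum_{h\in W}\Big(\sum_{x\in W} g(x)g(x+h)\Big)^2 .$$
If $v\in U-U$, then $g\neq0$ and the term $h=0$ is positive. ∎

Let $\bar U=U/Z$ be the set of cosets $\bar x=x+Z$ with $x\in U$. Put $\kappa(\bar x,\bar y)=R(x-y)/R(0)$. By Lemma 3.1, $\kappa$ is well defined and symmetric. It equals $1$ on the diagonal and lies strictly between $0$ and $1$ elsewhere.

**Definition 3.2.** A pair of distinct elements $\bar x,\bar y\in\bar U$ is *dispensable* if there is a $\bar t\in\bar U\setminus\{\bar x,\bar y\}$ with
$$\kappa(\bar x,\bar t)\,\kappa(\bar t,\bar y)\ge\kappa(\bar x,\bar y).$$
The *Cartesian skeleton* $\mathbb S(f)$ is the graph on $\bar U$ whose edges are the non-dispensable pairs.

**Proposition 3.3.** *Let $P$ split $f$, and let $f_1,f_2$ be the restrictions of $f$ to $PW$ and $P'W$. Then $PZ\subseteq Z$, and $\bar x\mapsto(\overline{Px},\overline{P'x})$ is an isomorphism from $\mathbb S(f)$ onto $\mathbb S(f_1)\Box\mathbb S(f_2)$.*

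*Proof.* Use the index $i$ for objects belonging to $f_i$. By (1), the sum defining $R$ factors as $f(0)^8R(v)=R_1(Pv)R_2(P'v)$. Thus
$$\frac{R(v)}{R(0)}=\frac{R_1(Pv)}{R_1(0)}\cdot\frac{R_2(P'v)}{R_2(0)}.$$
Lemma 3.1 now gives $Z=Z_1\oplus Z_2$. Hence $\bar U=\bar U_1\times\bar U_2$ and $\kappa=\kappa_1\otimes\kappa_2$.

A pair $(x_1,x_2),(y_1,y_2)$ that differs in both coordinates is dispensable, with witness $(y_1,x_2)$.

Consider a pair $(x_1,a),(y_1,a)$. If $t_1$ witnesses that $x_1,y_1$ is dispensable for $f_1$, then $(t_1,a)$ is a witness for $f$. Conversely, a witness $(t_1,b)$ for $f$ satisfies
$$\kappa_1(x_1,t_1)\,\kappa_1(t_1,y_1)\,\kappa_2(a,b)^2\ge\kappa_1(x_1,y_1).$$
If $t_1\in\{x_1,y_1\}$, then $b\ne a$ and $\kappa_2(a,b)<1$, which contradicts this inequality. So $t_1$ is a witness for $f_1$. Pairs that differ only in the second coordinate are treated in the same way. ∎

**Proposition 3.4.** *The graph $\mathbb S(f)$ is connected.*

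*Proof.* Otherwise choose $\bar x,\bar y$ in different components with $\kappa(\bar x,\bar y)$ maximal. This pair is dispensable, say with witness $\bar t$. Both $\kappa(\bar x,\bar t)$ and $\kappa(\bar t,\bar y)$ are less than $1$, so both exceed $\kappa(\bar x,\bar y)$. By maximality, $\bar t$ lies in the component of $\bar x$ and in that of $\bar y$, a contradiction. ∎

Let $\mathbb S(f)=S_1\Box\cdots\Box S_k$ be the Cartesian PFD, with $k=0$ if $|\bar U|=1$. For $J\subseteq\{1,\dots,k\}$, let $p_J:\bar U\to\bar U$ keep the coordinates in $J$ and replace the others by those of $\bar0$. We call these maps the *candidates* of $f$. There are $2^k\le|U|$ of them.

**Corollary 3.5.** *Every projection that splits $f$ induces a candidate on $\bar U$. If $P$ and $Q$ split $f$, then $(PQ-QP)U\subseteq Z$.*

*Proof.* The first claim follows from Propositions 3.3 and 3.4 and Theorem 2.3. The second holds because $p_Jp_K=p_{J\cap K}$. ∎

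## 4. Algorithms

We first show how to lift a candidate to a projection. We then lift candidates for $w$ and $\sigma$ simultaneously, subject to admissibility.

### 4.1. Lifting a Factorization of the Skeleton

Let $W$ now be a finite $\mathbb F_2$-space, and let $f$ be a weight on $W$. Define $s:U\to\mathbb F_2$ by $(-1)^{s(x)}=\operatorname{sign}(f(0)f(x))$, and put
$$\beta(x,z)=s(x+z)+s(x)+s(z)\qquad(x\in U,\ z\in Z).$$
Applying $F(q+z)=F(q)$ to $q=(x,y,x+y,0)$ gives
$$\beta(x+y,z)=\beta(x,z)+\beta(y,z)\qquad\text{whenever }x,\ y,\ x+y\in U.\tag{5}$$
For $z_1,z_2\in Z$ it follows that
$$\beta(x,z_1+z_2)=\beta(x,z_1)+\beta(x+z_1,z_2)+\beta(z_1,z_2)=\beta(x,z_1)+\beta(x,z_2),$$
where the first equality is immediate from the definition of $\beta$. So $\beta(x,\cdot)$ is linear on $Z$.

Given a candidate $p$, choose $a(x)\in p(\bar x)$ for every $x\in U$. If $x+a(x)\notin U$ for some $x$, put $\mathcal L_f(p)=\emptyset$. Otherwise let $\mathcal L_f(p)$ be the set of all $Q\in\operatorname{End}(W)$ such that, for all $x\in U$,

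- **(L1)** $Qx\in a(x)+Z$, and
- **(L2)** $s(Qx)+s(Q'x)=s(x)$.

Condition (L1) ensures $Qx,Q'x\in U$, so (L2) makes sense.

**Lemma 4.1.** *The set $\mathcal L_f(p)$ is the solution set of $O(|U|\dim W+|U|)$ explicit linear equations in the entries of $Q$.*

*Proof.* Condition (L1) is linear. Assume it, and write $a=a(x)$ and $z=Qx+a\in Z$. The two terms $s(z)$ cancel in
$$s(a+z)+s(x+a+z)=s(a)+s(x+a)+\beta(a,z)+\beta(x+a,z).$$
By (5), condition (L2) therefore reads
$$\beta(x,Qx+a)=s(x)+s(a)+s(x+a).$$
After extending $\beta(x,\cdot)$ to a linear functional on $W$, this is one linear equation. ∎

Elements of $\mathcal L_f(p)$ need not be projections. However, every $Q\in\operatorname{End}(W)$ has an idempotent power $Q^N$ with $N\ge1$. By Fitting's lemma it is the projection onto $\operatorname{im}Q^{\dim W}$ along $\ker Q^{\dim W}$, so it can be computed without knowing $N$. We call it the *Fitting projection* of $Q$.

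**Lemma 4.2.** *Let $P$ split $f$ and induce the candidate $p$. Then $P\in\mathcal L_f(p)$. For every $Q\in\mathcal L_f(p)$, the Fitting projection $E$ of $Q$ splits $f$, and $Ex\equiv Px\pmod Z$ for all $x$ in the span of $U$.*

*Proof.* The first claim follows from (1). Let $Q\in\mathcal L_f(p)$, so that $Qx\equiv Px\pmod Z$ for $x\in U$. Since $Z\subseteq U$, $PZ\subseteq Z$ and $PU\subseteq U$, we obtain $QZ\subseteq Z$ and $Q^jx\equiv Px$ for all $j\ge1$ and $x\in U$. This proves the last claim, and it shows that $Q^jQ'x\in Z$ for $j\ge1$.

We derive three identities for $x\in U$ and $z\in Z$.

*(a) If $Qx\in Z$, then $\beta(x,Qx)=0$. If $Q'x\in Z$, then $\beta(x,Q'x)=0$.* Both statements are reformulations of (L2).

*(b) $\beta(Qx,z)=\beta(x,Qz)$.* Adding the equations (L2) for $x+z$, $x$ and $z$ gives
$$\beta(x,z)=\beta(Qx,Qz)+\beta(Q'x,Q'z).$$
By (5) and linearity in the second argument, the last term equals
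$$\beta(x,z)+\beta(x,Qz)+\beta(Qx,z)+\beta(Qx,Qz).$$
This yields (b).

*(c) $\beta(x,Q^jQ'x)=0$ for all $j\ge1$.* For $j=1$, (5) and (a) give
$$\beta(x,QQ'x)=\beta(Qx,Q'(Qx))+\beta(Q'x,Q(Q'x))=0.$$
For $j\ge2$, (b) gives $\beta(x,Q^jQ'x)=\beta(Qx,Q^{j-2}Q'(Qx))$. This vanishes by (a) if $j=2$, and by induction if $j\ge3$.

Now write $E=Q^N$. For $x\in U$ we have $Ex=Qx+z$ and $E'x=Q'x+z$, where $z=\sum_{j=1}^{N-1}Q^jQ'x\in Z$. By (c), $\beta(x,z)=0$. Hence
$$s(Ex)+s(E'x)=s(Qx)+s(Q'x)+\beta(Qx,z)+\beta(Q'x,z)=s(x)+\beta(x,z)=s(x).$$
Moreover, $|f(Ex)|=|f(Px)|$ and $|f(E'x)|=|f(P'x)|$ by Lemma 3.1. So $E$ satisfies (1) on $U$. Finally, $EU+E'U\subseteq PU+P'U+Z=U$, and Lemma 2.2 shows that $E$ splits $f$. ∎

### 4.2. Factoring Graphs with Respect to $\diamond$

For the model of a graph, let $X$ and $Y$ be the supports of $w$ and $\sigma$. Let $W_Y$ be the span of $Y$.

**Algorithm 1** (one factorization step).

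*Input:* a graph $G$ with $n\ge2$ vertices.

1. If $G$ is balanced, return "prime" if $n=2$, and the factorization (3) otherwise.
2. Compute a model $(W,w,\sigma)$ with $\sigma(0)\ne0$.
3. If some triple $(0,c,d)$ is a certificate with two nontrivial factors, return these factors.
4. Compute $\mathbb S(w)$ and $\mathbb S(\sigma)$, their Cartesian PFDs, and the candidates of $w$ and $\sigma$.
5. Run through all candidates $p$ of $w$ and $\tilde p$ of $\sigma$, all $c,d$ as in (4), and all $x_1,x_2\in X\setminus\{0\}$. With $a(x)\in p(\bar x)$ for $x\in X$, solve the following linear system for $Q\in\operatorname{End}(W)$:
   - **(A)** $Q\in\mathcal L_w(p)\cap\mathcal L_\sigma(\tilde p)$, and $Q$ is self-adjoint.
   - **(B)** $Qx_1=x_1$ and $Qx_2=0$.
   - **(C)** For every $x\in X$: $Qx\in W_Y$ if $w_1(a(x))$ is an odd integer, and $Q'x\in W_Y$ if $w_2(x+a(x))$ is an odd integer.

   If the system is solvable, take any solution $Q$ and its Fitting projection $E$. If $(E,c,d)$ is a certificate, return its factors.
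6. Return "prime".

**Theorem 4.3.** *Algorithm 1 either writes $G$ as a modular product of two nontrivial graphs or correctly reports that $G$ is prime. Consequently, a PFD with respect to the modular product of an arbitrary graph with $n$ vertices can be computed deterministically in $O(n^{12})$ time.*

*Proof.* Condition (B) passes to $E$ and gives $E\ne0,1$. Hence, by (3) and Lemma 2.5, every returned factorization is correct and has nontrivial factors.

Suppose that $G$ is neither balanced nor prime. By Lemma 2.5 there is a certificate $(P,c,d)$ with nontrivial factors. If $P\in\{0,1\}$, we may exchange the factors to get $P=0$, and Step 3 succeeds. Assume therefore that $P\ne0,1$.

By Corollary 3.5, $P$ induces candidates $p$ and $\tilde p$. Choose nonzero vectors $x_1\in PX$ and $x_2\in P'X$, and consider the iteration of Step 5 with these data.

*The system is solvable.* The projection $P$ satisfies (A) by Lemma 4.2, and it clearly satisfies (B). If $w_1(a(x))=w_1(Px)$ is odd, then $\sigma_1(Px)$ is odd by admissibility, and so $Px\in Y$. The same argument applies to $P'x$. Thus $P$ satisfies (C).

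*Every solution yields a certificate.* Let $Q$ be a solution and $E=Q^N$. Then $E$ is self-adjoint. By Lemma 4.2 it splits $w$ and $\sigma$, and
$$Eu\equiv Pu\pmod{Z_w}\quad(u\in W),\qquad Eu\equiv Pu\pmod{Z_\sigma}\quad(u\in W_Y).\tag{6}$$
By (L1) for $\sigma$, the map $Q$ preserves $W_Y$. Since $E=Q^{N-1}Q$ and $E'=(1+Q+\dots+Q^{N-1})Q'$, the projection $E$ also satisfies (C).

Let $u\in EW$. We check that $(w_1(u),\sigma_1(u))$ is admissible. This is trivial if $u\notin X$, so let $u\in X$. As $u=Eu$, (6) gives
$$w_1(u)=w_1(Pu)=w_1(a(u)),$$
and this is a nonnegative integer. There are two cases.

- If $u\in W_Y$, then (6) also gives $|\sigma_1(u)|=|\sigma_1(Pu)|$. The pair is admissible because $(w_1(Pu),\sigma_1(Pu))$ is.
- If $u\notin W_Y$, then $\sigma_1(u)=0$. Moreover $w_1(u)$ is even, since otherwise (C) would give $u=Eu\in W_Y$. Again the pair is admissible.

For $u\in E'W$ one argues identically with $E'$, $P'$, $w_2$ and $\sigma_2$. Hence $(E,c,d)$ is a certificate, and the algorithm does not reach Step 6.

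*Running time.* We have $\dim W\le n$ and $|X|,|Y|\le n$. The functions $w$ and $\sigma$ are stored on their supports, so $W$ is never enumerated.

For each of the two weights, $R$ is needed at no more than $n^2$ points. Each value is a sum of at most $n^3$ nonzero terms, which are integers with $O(\log n)$ bits. Since $Z=\{z\in U:R(z)=R(0)\}$, Step 4 is well within the claimed bound.

Step 5 has $O(n^6)$ iterations. By Lemma 4.1, each solves $O(n^2)$ equations in at most $n^2$ unknowns over $\mathbb F_2$, which takes $O(n^6)$ time. Computing $E$ and testing a certificate by Lemma 2.2 take no longer.

To obtain a PFD, apply the algorithm recursively to both factors. Each has at most $n/2$ vertices, so the total time remains $O(n^{12})$. ∎

## 5. Uniqueness of the Prime Factors

### 5.1. The Modular Product

A *shift* of $G=(V,E)$ is a permutation $\tau$ of $V$ for which there is a set $D\neq\emptyset,V$ such that every symmetric difference $N[x]\triangle N[\tau x]$ equals $D$ or $V\setminus D$. Equivalently, $r(\tau x)+r(x)$ is a nonzero vector that does not depend on $x$. Thus $G$ has a shift exactly when $Z_w\ne0$. Since $|Z_w|$ is a power of $2$ that divides $\sum_u w(u)=|V|$, a graph of odd order has no shift.

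**Theorem 5.1.** *A graph without antitwins and without shifts has a unique PFD with respect to the modular product, up to isomorphism and the order of the factors. This applies in particular to every graph of odd order without antitwins.*

*Proof.* As there are no antitwins, $|\sigma|=w$ and $\sigma(0)=w(0)$. Let $\mathcal B$ be the set of self-adjoint projections that split $w$ and $\sigma$. Since $Z_w=0$ and the support of $w$ spans $W$, Corollary 3.5 shows that they commute. By Lemma 2.2, $\mathcal B$ is a Boolean algebra.

For $P\in\mathcal B$, let $g$ be the gcd of the values of $w$ on $PW$, and put $G_P=\Gamma(PW,w/g,\sigma/g)$. This graph is nontrivial if $P\ne0$. By Gauss' lemma and (2), $G_{P+Q}\cong G_P\diamond G_Q$ for orthogonal $P,Q\in\mathcal B$.

Let $G=G_1\diamond\dots\diamond G_t$ be a PFD. Antitwins in a factor would produce antitwins in $G$, so the factors have none. The proof of Lemma 2.5 therefore gives pairwise orthogonal $P_i\in\mathcal B$ with sum $1$ and positive integers $l_i$ such that $G_i\cong K_{l_i}\diamond G_{P_i}$. Here $\prod l_i$ is the gcd $l$ of the values of $w$.

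Since $G_i$ is prime, either $P_i=0$ and $l_i$ is a prime number, or $l_i=1$ and $P_i$ is an atom of $\mathcal B$. So the factors are the graphs $G_P$ for the atoms $P$ of $\mathcal B$, together with the complete graphs given by the prime factorization of $l$. ∎

**Remark.** Neither hypothesis can be dropped. The graph
$$K_9+K_6\cong K_3\diamond(K_3+K_2)\cong(K_2+K_1)\diamond(K_4+K_1)$$
has odd order, and all four factors have prime order.

For the other hypothesis, $C_4$ and $\overline{K_4}$ are given on $\mathbb F_2^2$ by $m(x,y)=\theta(x+y)$, where $\theta$ is the hyperbolic and the anisotropic quadratic form, respectively. The orthogonal sum of either form with itself has Arf invariant $0$. Hence
$$C_4\diamond C_4\cong\overline{K_4}\diamond\overline{K_4},$$
and this graph has no antitwins. Both $C_4$ and $\overline{K_4}$ are prime, because the only composite graphs of order four are $K_4$ and $K_2+K_2$.

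### 5.2. Kronecker Products and Hadamard Matrices

Call a complex matrix *full* if it has no zero entry. It need not be square. Two full matrices are *equivalent* if one arises from the other by permuting rows and columns and multiplying them by nonzero scalars. A full matrix is *prime* if it is not $1\times1$ and is not equivalent to a Kronecker product of two matrices that are not $1\times1$. We write $J_{a\times b}$ for the all-ones matrix.

**Theorem 5.2.** *Every full matrix is equivalent to a Kronecker product of prime matrices. These are unique up to equivalence and order. For a $\pm1$-matrix they can be chosen as $\pm1$-matrices and computed in polynomial time.*

*Proof.* Existence follows by induction on the size. We first translate factorizations into projections, then prove uniqueness, and finally give the algorithm.

*Factorizations and projections.* Fix a row and a column of $M$, both indexed by $o$, and replace $M(x,y)$ by
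$$\frac{M(x,y)\,M(o,o)}{M(x,o)\,M(o,y)}.$$
This *dephasing* is unaffected by scaling rows and columns, and it commutes with Kronecker products.

Let $W$ and $W^*$ be the groups generated by the rows and by the columns under entrywise multiplication. We write both additively. The entries of $M$ extend to a nondegenerate bimultiplicative pairing $\langle\cdot,\cdot\rangle:W\times W^*\to\mathbb C^\times$. Let the weights $w$ and $w^*$ count the rows and the columns equal to a given group element. Put $Z=Z_w$ and $Z^*=Z_{w^*}$.

Call a projection $P$ of $W$ *good* if it has an adjoint $P^*$ on $W^*$, $P$ splits $w$, and $P^*$ splits $w^*$. For good $P$, let $M_P$ be the matrix with entries $\langle u,v\rangle$, in which each $u\in PW$ occurs $w(u)/g$ times and each $v\in P^*W^*$ occurs $w^*(v)/g^*$ times. Here $g$ and $g^*$ are the gcds of the respective values. If $P\ne0$, then $M_P$ is not $1\times1$. For orthogonal good $P,Q$, Lemma 2.2 and Gauss' lemma show that $P+Q$ is good and that $M_{P+Q}$ is equivalent to $M_P\otimes M_Q$.

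Suppose that $M$ is equivalent to $A_1\otimes\dots\otimes A_t$. Dephase each $A_i$ at the corresponding coordinates of the fixed row and column. Then $M$ equals the product up to permutations. As in Lemma 2.5, $W$ and $W^*$ are the direct sums of the groups of the factors, and $w$ and $w^*$ are the tensor products of their weights. We obtain pairwise orthogonal good projections $P_i$ with sum $1$ such that $A_i$ is equivalent to $J_{l_i\times l_i^*}\otimes M_{P_i}$. The products $\prod l_i$ and $\prod l_i^*$ are the gcds of the values of $w$ and $w^*$.

If the $A_i$ are prime, those with $P_i=0$ have the form $J_{p\times1}$ or $J_{1\times p}$ for prime numbers $p$. All others have $l_i=l_i^*=1$. Hence the all-ones factors are determined by $M$.

*Uniqueness.* Let $(P_i)$ and $(Q_j)$ be the nonzero projections of two prime factorizations. Let $\mathcal A$ be the ring they generate, and put
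$$\mathcal N=\{a\in\mathcal A: aW\subseteq Z,\ a^*W^*\subseteq Z^*\}.$$
By Proposition 3.3, $\mathcal N$ is an ideal. It is finite, since $W$ is finitely generated and $Z$ is finite. By Corollary 3.5, applied to $w$ and to $w^*$, the ring $\mathcal A/\mathcal N$ is commutative. We write $\equiv$ for congruence modulo $\mathcal N$.

Suppose $P_i\notin\mathcal N$, and choose $j$ with $P_iQ_j\notin\mathcal N$. All powers of $P_iQ_jP_i$ lie in the finite set $P_iQ_j+\mathcal N$. So one of them is a projection $E$, and $E\ne0$.

The weight $w$ descends to $W/Z$, where $P_i$ and $Q_j$ induce commuting projections that split it. On $W/Z$ the map $E$ induces their product. By Lemma 2.2, $E$ therefore splits $w$. In the same way $E^*$ splits $w^*$. Thus $E$ and $P_i-E$ are orthogonal good projections, and primality of $M_{P_i}$ forces $E=P_i$.

By symmetry, a power of $Q_jP_iQ_j$ equals $Q_j$. In particular $P_i\equiv P_iQ_j\equiv Q_j$. Distinct members of each family are orthogonal. Hence $\equiv$ is a bijection between the $P_i\notin\mathcal N$ and the $Q_j\notin\mathcal N$.

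For such a pair, consider the maps
$$\varphi=Q_j|_{P_iW}:P_iW\to Q_jW,\qquad \psi=P_i^*|_{Q_j^*W^*}:Q_j^*W^*\to P_i^*W^*.$$
Powers of $P_iQ_jP_i$ and $Q_jP_iQ_j$ equal $P_i$ and $Q_j$, and the same holds for the adjoints. So both maps are bijective. Since $P_i\equiv Q_j$, they move each element only within its coset of $Z$ or $Z^*$, and thus preserve the weights. They also satisfy $\langle\varphi u,v\rangle=\langle u,v\rangle=\langle u,\psi v\rangle$. Therefore $M_{P_i}$ and $M_{Q_j}$ differ only by permutations.

Now let $P_i\in\mathcal N$. The groups $P_iW\subseteq Z$ and $P_i^*W^*\subseteq Z^*$ are finite, and the weights are constant on them. So $M_{P_i}$ is the character table of $P_iW$. By primality, this group is cyclic of prime power order. The same holds for the $Q_j\in\mathcal N$.

We have $W=\bigoplus P_iW=\bigoplus Q_jW$, and the summands belonging to projections outside $\mathcal N$ are isomorphic in pairs. By the structure theorem for finitely generated abelian groups, the remaining cyclic summands agree as well. Hence so do their character tables. This proves uniqueness.

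*Algorithm.* For a $\pm1$-matrix, $W$ and $W^*$ are dual $\mathbb F_2$-spaces, and all matrices $M_P$ have entries $\pm1$. First remove the all-ones factors by computing and factoring the two gcds. The remaining matrix is composite exactly when it has a good projection $P\ne0,1$.

Run through all candidates $p$ of $w$ and $\tilde p$ of $w^*$, and all nonzero $x_1,x_2$ in the support of $w$. Solve the linear system
$$Q\in\mathcal L_w(p),\qquad Q^*\in\mathcal L_{w^*}(\tilde p),\qquad Qx_1=x_1,\qquad Qx_2=0,$$
and test whether the Fitting projection $E$ of a solution is good. If a good $P\ne0,1$ exists, then Lemma 4.2, applied to $Q$ and $Q^*$, shows that this succeeds for the data belonging to $P$. We then recurse on $M_E$ and $M_{E'}$. ∎

**Corollary 5.3.** *Every real or complex Hadamard matrix is equivalent to a Kronecker product of prime Hadamard matrices of the same kind, unique up to equivalence and order. In particular, if $H_1\otimes K$ and $H_2\otimes K$ are equivalent for Hadamard matrices $H_1,H_2,K$, then so are $H_1$ and $H_2$.*

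*Proof.* The dephased factors $A_i$ of a dephased Hadamard matrix are submatrices of it. So their entries are unimodular, and real in the real case. The Gram matrix of the rows of the product is scalar, and hence so is that of each $A_i$. Thus no $A_i$ has more rows than columns. As the product is square, every $A_i$ is square and therefore Hadamard. Now apply Theorem 5.2. ∎

By dephasing, equivalence of Hadamard matrices in our sense is the usual one, with scalars $\pm1$ in the real case and unimodular scalars in the complex case.

## 6. Summary and Outlook

Prime factors with respect to the modular product can be found in polynomial time for every graph. The Cartesian skeletons reduce the search to polynomially many candidates, and linear algebra lifts each candidate that comes from a factorization. The same skeleton gives unique Kronecker factorization of full matrices, and hence of Hadamard matrices.

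We have not tried to optimize the exponent in Theorem 4.3. Theorem 5.1 gives only a sufficient condition for uniqueness. The examples following it suggest that a description of all PFDs of a graph will involve both the arithmetic of admissible pairs and invariants of quadratic forms. It would also be of interest to extend Theorem 5.2 to matrices with zero entries and connected support, such as weighing matrices.
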